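# Optimal Code Size of Discrete Memoryless Channels Under Channel Estimation Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

When only an estimate of the channel is available, a code may be required to have error probability at most $\epsilon$ outside a set of channels of conditional probability $\gamma$. Piantanida, Matz and Duhamel found the exponential growth rate of the largest such code, the *estimation-induced outage (EIO) capacity*. We determine the size of this code within a polynomial factor for every family of discrete memoryless channels (DMCs). We determine it within a constant factor when the capacity is positive and the transition probabilities are bounded away from zero. For smooth estimation statistics, the logarithm of the code size is expanded explicitly up to a bounded term. The loss at order $\log n$ is the conditional entropy of the critical channel given its output distribution, both measured at resolution $n^{-1/2}$. The same loss is established when the error probability is averaged over the channel. Applications to an entirely unknown transition matrix, to additive noise and to finite compound channels are given.

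## I. INTRODUCTION

A channel that stays fixed over a codeword is usually known to the terminals only through an estimate. Consider a measurable family of DMCs $\{W_\theta:\mathscr X\to\mathscr Y\}_{\theta\in\Theta}$ with finite alphabets, where

$$W_\theta^n(\mathbf y|\mathbf x)=\prod_{i=1}^n W_\theta(y_i|x_i).\tag{1}$$

The state $\theta$ is drawn once. Both terminals know an estimate $\hat\theta$ and the conditional law $\mu$ of $\theta$ given $\hat\theta$, called the *accuracy statistic*. Piantanida, Matz and Duhamel [1] require a maximal error probability of at most $\epsilon$ on a set of states of $\mu$-probability at least $1-\gamma$. Let $M^*(n,\epsilon,\gamma)$ be the largest size of such a code. Their main result [1, Theorem 2.2], with its strong converse, reads

$$\log M^*(n,\epsilon,\gamma)=nC+o(n),\qquad C=\sup_{P}\ \sup_{\Lambda:\,\mu(\Lambda)\ge1-\gamma}\ \inf_{\theta\in\Lambda}I(P,W_\theta),\tag{2}$$

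where $P$ ranges over the admissible input probability distributions (PDs).

### A. Motivation

The capacity $C$ does not depend on $\epsilon$, and it does not change if the receiver is told $\theta$. The costs of reliability and of decoding over an unknown channel are therefore hidden in the remainder of (2). This paper reduces that remainder to $O(1)$. For a smooth accuracy statistic with a unique optimal input $P^*$, and under the conditions of Section II-D, the result is

$$\log M^*=nC+\sqrt n\,\Phi^{-1}(\epsilon)\,\mathbb E\Big[\sqrt{V(P^*,W_\theta)}\ \Big|\ I(P^*,W_\theta)=C\Big]+\frac{1-k}{2}\log n+O(1).\tag{3}$$

Here $\Phi$ is the standard normal distribution function and $V$ is the conditional information variance. The integer $k$ counts the channel parameters that remain free once the mutual information and the output PD are given.

### B. Related Results

For a known channel, the $\sqrt n$ term goes back to Strassen [2]; see also [3]. For a known channel with positive entries and positive capacity, the next term is $\frac12\log n+O(1)$, by work of Polyanskiy [4] and of Tomamichel and Tan [5]. Moulin [6] bounds the constant term, and constant-composition codes are treated in [7].

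For an unknown channel, Polyanskiy [8] found the $\sqrt n$ term of finite compound DMCs under regularity conditions. Yagi, Han and Nomura [9] showed that $C$ is also the $\gamma$-capacity of the mixed channel $\int W_\theta^n\,d\mu$. They obtained a second-order direct part in general, and a matching converse for well-ordered families. Yang, Durisi, Koch and Polyanskiy [10] showed that the $\sqrt n$ term vanishes for quasi-static Gaussian fading, with a remainder $O(\log n)$.

Universal decoders are known to attain error exponents [11] and second-order rates [12]. Elkayam and Feder [13] recently derived universality at the level of exponents from a Kraft-type inequality for decoding metrics. The third-order cost of universal channel coding is listed as an open problem in [14, Sec. 9.2.1]. Its source-coding counterpart was determined by Kosut and Sankar [15] and by Iri and Kosut [16], and these are the closest precedents for (3). We know of no earlier matching bounds on the $\log n$ term for general families of unknown DMCs.

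Several tools are borrowed. Our decoder is a penalized maximum mutual information decoder, a form used by Moulin [17]. The converse is a change of measure in the manner of [3], with Shtarkov's maximized likelihood [18] as the reference measure. Grids of mesh $n^{-1/2}$ are standard in universal compression and were used for output PDs in [5]. The new element is a single Kraft inequality, indexed by output PDs, that is both necessary and sufficient up to a constant factor.

### C. Outline

Section II defines the problem and states the coding theorems. Section III derives them from one fundamental lemma. Section IV evaluates three examples, and Section V concludes. The counting, probabilistic and integral estimates are proved in the appendices.

## II. OPTIMAL CODE SIZE AND CODING THEOREMS

### A. Notation

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. An input $P$ and a channel $W$ give the joint PD $P\circ W$ and the output PD $PW$. We write $I(J)$ for the mutual information of a joint PD $J$, and

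$$V(P,W)\doteq\sum_xP(x)\operatorname{Var}_{Y\sim W(\cdot|x)}\Big[\log\frac{W(Y|x)}{PW(Y)}\Big].\tag{4}$$

Since $p\log^2p$ is bounded on $[0,1]$, $V$ is bounded in terms of $|\mathscr Y|$. The joint type of $(\mathbf x,\mathbf y)$ is $\hat J_{\mathbf{xy}}$, and the type of $\mathbf y$ is $\hat Q_{\mathbf y}$. Throughout, $n$ is sufficiently large. The letter $K$ denotes a positive constant, independent of $n$, that may change between occurrences.

For a PD $F$, let $[F]$ be the integer vector with entries $\lfloor\sqrt{nF_i}\rfloor$. The *cell* of a joint PD $J$ with output marginal $J_Y$, and the *Kraft sum* of a function $\zeta\ge0$ on cells, are

$$c(J)\doteq([J],[J_Y]),\qquad \|\zeta\|_\star\doteq\max_b\sum_j\zeta(j,b).\tag{5}$$

The number $N\doteq(n+1)^{2|\mathscr X||\mathscr Y|}$ bounds both the number of cells and the number of joint types.

### B. Problem Definition

Let $\mathscr P_\Gamma\ne\emptyset$ be the set of input PDs whose mean cost, for a given letter cost, is at most $\Gamma\le\infty$. Let $\mathscr P_{n,\Gamma}$ be the set of $n$-types in $\mathscr P_\Gamma$. To *round* $P\in\mathscr P_\Gamma$, replace each $P(x)$ by $\lfloor nP(x)\rfloor/n$ and give the remaining mass to a cheapest letter of the support. The result lies in $\mathscr P_{n,\Gamma}$ and is within $K/n$ of $P$.

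*Definition 2.1:* A code consists of codewords $\mathbf x_1,\dots,\mathbf x_M$, of types $P_m\in\mathscr P_{n,\Gamma}$, and disjoint decoding sets $\mathscr D_m\subset\mathscr Y^n$. Put $e_m(\theta)\doteq1-W_\theta^n(\mathscr D_m|\mathbf x_m)$. For $0<\epsilon<1$ and $0\le\gamma<1$:

- $M^*(n,\epsilon,\gamma)$ is the largest size of a code with $\mu\{\max_me_m\le\epsilon\}\ge1-\gamma$;
- $\bar M(n,\gamma)$ is the largest size of a code with $M^{-1}\sum_m\int e_m\,d\mu\le\gamma$.

The model of [1] also has i.i.d. time-varying states, with noisy estimates at both terminals. Its coding theorem and converse are proved for the admissible codes of [1, Definition 3.1], whose codewords are sequences of Shannon strategies. We use the same encoders. In that setting, $\mathscr X$ is the set of maps from the transmitter's current estimate to the physical input, $\mathscr Y$ includes the receiver's estimate, and $W_\theta$ is the equivalent channel [1, Eq. (12)]. If the transmitter has no time-varying estimate, Definition 2.1 covers all deterministic block codes.

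For a bounded measurable function $F$ of the state, let $\mathsf Q_\gamma[F]\doteq\max\{r:\mu\{F\ge r\}\ge1-\gamma\}$. Define

$$q(P)\doteq\mathsf Q_\gamma[I(P,W_\theta)],\qquad a_n(P,\theta)\doteq nI(P,W_\theta)+\sqrt{nV(P,W_\theta)}\,\Phi^{-1}(\epsilon).\tag{6}$$

The functions $I(\cdot,W)$ are equicontinuous, so $q$ is continuous. The capacity in (2) equals $\max_{P\in\mathscr P_\Gamma}q(P)$.

### C. Coding Theorem

For $\Lambda\subset\Theta$, with the convention $\sup\emptyset=0$, put

$$\zeta_{P,\Lambda}(c)\doteq\sup_{\theta\in\Lambda:\ c(P\circ W_\theta)=c}e^{-a_n(P,\theta)},\qquad \kappa_n(\Lambda)\doteq\min_\lambda\Big\|\sum_P\lambda(P)\zeta_{P,\Lambda}\Big\|_\star,\tag{7}$$

where $\lambda$ ranges over the PDs on $\mathscr P_{n,\Gamma}$.

*Theorem 2.2 (Arbitrary accuracy statistic):* Let $0<\epsilon<1$ and $0\le\gamma<1$.

1) For every family of DMCs and every $\mu$,

$$\log M^*(n,\epsilon,\gamma)=\max_{P\in\mathscr P_{n,\Gamma}}\mathsf Q_\gamma[a_n(P,\theta)]+O(\log n),\tag{8}$$

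with a constant that depends only on $|\mathscr X|$, $|\mathscr Y|$ and $\epsilon$.

2) If $C>0$ and $\inf_{\theta,x,y}W_\theta(y|x)>0$, then

$$\log M^*(n,\epsilon,\gamma)=\sup_{\Lambda:\,\mu(\Lambda)\ge1-\gamma}\log\frac{\sqrt n}{\kappa_n(\Lambda)}+O(1).\tag{9}$$

*Comments:* (i) Rounding changes $nI(P,W)$ by $O(\log n)$, uniformly in $W$. Hence (8) gives $\log M^*=nC+O(\sqrt n)$ with no further assumption, and this contains (2).

(ii) The quantity $\kappa_n(\Lambda)$ is the value of a linear program of polynomial size built from single-letter quantities. No structure is required of $\Theta$, and the optimal input need not be unique.

(iii) Positivity cannot simply be dropped from (9). For a known binary erasure channel, the term $\frac12\log n$ is absent [3].

### D. Impact of Channel Estimation Errors on the Code Size

We now give explicit expansions for $0<\gamma<1$ under the following conditions.

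- **(A1)** $\Theta\subset\mathbb R^d$ is open, and $\theta\mapsto W_\theta$ is smooth with positive entries. The measure $\mu$ has a Lipschitz density $f$ with compact support in $\Theta$.
- **(A2)** The set $\mathscr P^*$ of maximizers of $q$ on $\mathscr P_\Gamma$ is finite. For some $\eta>0$, $q(P)\le C-\eta\operatorname{dist}(P,\mathscr P^*)^2$ on $\mathscr P_\Gamma$.
- **(A3)** For each $P^*\in\mathscr P^*$, the function $I^*(\theta)\doteq I(P^*,W_\theta)$ has nonzero gradient on $\{I^*=C\}\cap\operatorname{supp}f$, and $f$ is not identically zero on this set.

Condition (A3) implies $C>0$. Given $P^*$, let $\Sigma$ be a relatively compact open neighborhood of the set in (A3) within the hypersurface $\{I^*=C,\ \nabla I^*\ne0\}$. Write $d\sigma$ for its surface measure. The law of the state conditioned on $I^*=C$ is

$$d\nu(\sigma)\doteq\frac{f(\sigma)\,d\sigma}{\rho\,\|\nabla I^*(\sigma)\|},\tag{10}$$

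where $\rho>0$ is the normalizing constant. For $\sigma\sim\nu$, define the conditional Shannon entropy

$$H_n(P^*)\doteq H\big([P^*\circ W_\sigma]\ \big|\ [P^*W_\sigma]\big).\tag{11}$$

*Theorem 2.3 (Smooth accuracy statistic):* Under (A1)–(A3),

$$\log M^*(n,\epsilon,\gamma)=nC+\tfrac12\log n+\max_{P^*\in\mathscr P^*}\Big\{\sqrt n\,\Phi^{-1}(\epsilon)\,\mathbb E_\nu\sqrt{V(P^*,W_\sigma)}-H_n(P^*)\Big\}+O(1),\tag{12}$$

$$\log\bar M(n,\gamma)=nC+\tfrac12\log n-\min_{P^*\in\mathscr P^*}H_n(P^*)+O(1).\tag{13}$$

If $\sigma\mapsto P^*\circ W_\sigma$ and $\sigma\mapsto P^*W_\sigma$ have constant ranks $k_1$ and $k_2$ on $\Sigma$, then

$$H_n(P^*)=\tfrac k2\log n+O(1),\qquad k\doteq k_1-k_2.\tag{14}$$

With a single maximizer, (12) and (14) give (3). Parameters that can be read from the output PD cost nothing at order $\log n$. Every other parameter of $P^*\circ W_\sigma$ along $\Sigma$ costs $\frac12\log n$. The proof also gives (13) under the stricter requirement $\int\max_me_m\,d\mu\le\gamma$, which is the averaged criterion of [1, Eq. (9)].

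## III. PROOF OF THE CODING THEOREMS AND THEIR CONVERSES

### A. Fundamental Lemma

For joint PDs, put $h(J,J')\doteq\sqrt n\,\|\sqrt J-\sqrt{J'}\|$. For lattice points $c=(j,b)$ and $c'=(j',b')$, put $\Delta(c,c')\doteq\frac12\|j-j'\|+\frac12\|b-b'\|$. The Hellinger distance does not increase under marginalization, and its square is at most the divergence. Thus

$$\Delta(c(J),c(J'))\le h(J,J')+K,\qquad h(J,J')^2\le nD(J\|J').\tag{15}$$

Summing first over $j$, then over $j'$ and $b'$, shows that

$$\tilde\zeta(c)\doteq\sum_{c'}e^{-\Delta(c,c')}\zeta(c')\quad\text{satisfies}\quad\|\tilde\zeta\|_\star\le K\|\zeta\|_\star.\tag{16}$$

For $\mathbf x$ of type $P$ and $\mathbf Y\sim W^n(\cdot|\mathbf x)$, write $\hat J=\hat J_{\mathbf{xY}}$ and

$$S\doteq\sum_{i=1}^n\log\frac{W(Y_i|x_i)}{PW(Y_i)},\qquad R\doteq nD(\hat J\|P\circ W).\tag{17}$$

The sum $S$ has mean $nI(P,W)$ and variance $nV(P,W)$. We have $nI(\hat J)=S+R-nD(\hat Q_{\mathbf Y}\|PW)$. Data processing and the usual formula for the probability of a sequence give

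$$S\le nI(\hat J)\le S+R,\qquad W^n(\mathbf Y|\mathbf x)=e^{\,nI(\hat J)-R-nH(\hat Q_{\mathbf Y})}.\tag{18}$$

Fix $0<w<\frac12$. Call $(P,W)$ *regular* if all entries of $W$ are at least $w$ and $I(P,W)\ge w$. For a positive channel, $V(P,W)=0$ forces $W(\cdot|x)=PW$ on the support of $P$, and hence $I(P,W)=0$. By compactness, $V\ge1/K$ on regular pairs. For a threshold $\alpha\in\mathbb R$, put

$$z=z(P,W,\alpha)\doteq\frac{\alpha-nI(P,W)}{\sqrt{nV(P,W)}},\qquad\omega(z)\doteq\frac1{\sqrt n\,(1+z^2)}.\tag{19}$$

Lemma II.1 in Appendix II shows that, uniformly over regular pairs and thresholds,

$$|\Pr\{S\le\alpha\}-\Phi(z)|\le K\omega(z),\qquad\mathbb E\min\{1,e^{1+R-|S-\alpha|}\}\le K\omega(z).\tag{20}$$

*Lemma 3.1 (Fundamental Lemma):*

1) *Direct part:* Let $\Lambda\neq\emptyset$ be a set of states and $\lambda$ a PD on $\mathscr P_{n,\Gamma}$. For $P\in\operatorname{supp}\lambda$ and $\theta\in\Lambda$, assume that $(P,W_\theta)$ is regular, and let thresholds $\alpha(P,\theta)\ge wn$ be given. Define $\zeta_P$ as in (7), with $\alpha$ in place of $a_n$. If $M\|\sum_P\lambda(P)\zeta_P\|_\star\le\sqrt n$, there is a code of size $M$, with types in $\operatorname{supp}\lambda$, such that

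$$e_m(\theta)\le\Phi(z)+K\omega(z)+1/n,\qquad z=z\big(P_m,W_\theta,\alpha(P_m,\theta)\big),\tag{21}$$

for all $m$ and all $\theta\in\Lambda$.

2) *Converse part:* For every code there are functions $\zeta_m\ge0$ on cells, with $\|\sum_m\zeta_m\|_\star\le K$, such that for all $m$, $\theta$ and $\alpha$,

$$e_m(\theta)\ge\Pr\{S+R\le\alpha\}-e^\alpha\zeta_m\big(c(P_m\circ W_\theta)\big).\tag{22}$$

Here $S$ and $R$ refer to $(\mathbf x_m,W_\theta)$. If $(P_m,W_\theta)$ is regular, the probability in (22) is at least $\Phi(z)-K\omega(z)$.

The constants, and the required size of $n$, depend only on the alphabets and, where regularity is assumed, on $w$.

*Proof:* We begin with the direct part.

*Decoder.* Let $\mathscr G$ be the neighborhood of the regular joint PDs given by Lemma I.1 in Appendix I. For $\mathbf x$ of type $P$, define

$$\tau_P(J)\doteq\inf_{\theta\in\Lambda}\{\alpha(P,\theta)+h(J,P\circ W_\theta)\},\qquad s(\mathbf x,\mathbf y)\doteq nI(\hat J_{\mathbf{xy}})-\tau_P(\hat J_{\mathbf{xy}}),$$

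except that $s=-\infty$ if $\hat J_{\mathbf{xy}}\notin\mathscr G$. The decoder selects the unique message of largest score $s$, and declares an error in case of a tie. Draw $2M$ codewords independently, each by choosing a type from $\lambda$ and then a uniform sequence of that type.

By (15), $e^{-\tau_P(J)}\le K\tilde\zeta_P(c(J))$. For fixed $\mathbf y$, only cells of the form $(j,[\hat Q_{\mathbf y}])$ occur. Lemma I.1(iii) and (16) therefore give, for a random codeword $\mathbf X'$ and every real $r$,

$$\Pr\{s(\mathbf X',\mathbf y)\ge r\}\le\frac{Ke^{-r}}{\sqrt n}\sum_P\lambda(P)\sum_j\tilde\zeta_P(j,[\hat Q_{\mathbf y}])\le\frac{Ke^{-r}}M.\tag{23}$$

*Mean error.* Send $\mathbf x$, of type $P$, over $W_\theta$, and put $T\doteq S-\alpha(P,\theta)-1-R$. By (15) and (18), $s(\mathbf x,\mathbf Y)\ge T$ whenever $\hat J\in\mathscr G$. By Hoeffding's inequality, $\Pr\{\hat J\notin\mathscr G\}\le e^{-n/K}$. With $F_\theta(\mathbf x,\mathbf x')\doteq\Pr\{s(\mathbf x',\mathbf Y)\ge T\ge0\}$, we obtain

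$$e_m(\theta)\le e^{-n/K}+\Pr\{T<0\}+\sum_{m'\ne m}F_\theta(\mathbf x_m,\mathbf x_{m'}).\tag{24}$$

By (20), $\Pr\{T<0\}\le\Phi(z)+K\omega(z)$. By (23) and (20), the mean of the last sum, given $\mathbf x_m$, is at most $K\,\mathbb E[e^{-T}\mathbb 1_{\{T\ge0\}}]\le K\omega(z)$.

*Expurgation.* The bound must hold for all states at once, so we show that this sum concentrates. Put $\alpha_P\doteq\inf_{\theta\in\Lambda}\alpha(P,\theta)\ge wn$. Call $\mathbf x'$, of type $P'$, *close* to $\mathbf x$ if $nI(\hat J_{\mathbf{xx}'})>(1+w)\alpha_{P'}$. The hypothesis implies $M\lambda(P')e^{-\alpha_{P'}}\le\sqrt n$. By Lemma I.1(ii), the probability that some other codeword is close to $\mathbf x_m$ is at most $n^Ke^{-w^2n}$.

Suppose that $\mathbf x'$ is not close to $\mathbf x$. The mean of $\hat J_{\mathbf x'\mathbf Y}$ is $J'(x',y)=\sum_x\hat J_{\mathbf{xx}'}(x,x')W_\theta(y|x)$. The channel $W_\theta$ is a mixture of the channel with uniform output, with weight $2w$, and another channel. Convexity and data processing give

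$$nI(J')\le(1-2w)(1+w)\alpha_{P'}\le\alpha_{P'}-w^2n.$$

On the other hand, $s(\mathbf x',\mathbf Y)\ge0$ requires $nI(\hat J_{\mathbf x'\mathbf Y})\ge\alpha_{P'}$. Uniform continuity of $I$ and Hoeffding's inequality yield $F_\theta(\mathbf x,\mathbf x')\le e^{-n/K}$.

Replace the terms of close codewords in (24) by zero. Given $\mathbf x_m$, the sum then has independent terms in $[0,e^{-n/K}]$ and a bounded mean, so its variance is at most $Ke^{-n/K}$. By Chebyshev's inequality, it exceeds its mean by $n^{-2}$ with exponentially small probability.

Choose polynomially many states of $\Lambda$ whose vectors $(W_\theta,\Phi(z),\omega(z))$ form an $n^{-3}$-net of all such vectors for the type $P_m$. With probability tending to one, $e_m\le\Phi(z)+K\omega(z)+2n^{-2}$ on the whole net. Passing from a state to its net point changes each side by at most $Kn^{-2}$. Hence each message satisfies (21) on all of $\Lambda$ with probability at least $\frac12$. Some realization has $M$ such messages, and we keep these with their decoding sets.

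We now prove the converse part. Define

$$\zeta_m^0(c)\doteq\sum_{\mathbf y\in\mathscr D_m:\ c(\hat J_{\mathbf x_m\mathbf y})=c}e^{-nH(\hat Q_{\mathbf y})}.$$

The decoding sets are disjoint, so Lemma I.1(i) gives $\|\sum_m\zeta^0_m\|_\star\le K$. On the event $\{S+R\le\alpha\}$, relations (15) and (18) and the inequality $R\ge\sqrt R-1$ give

$$W_\theta^n(\mathbf y|\mathbf x_m)\le Ke^{\alpha}\,e^{-\Delta(c(P_m\circ W_\theta),\,c(\hat J_{\mathbf x_m\mathbf y}))}\,e^{-nH(\hat Q_{\mathbf y})}.$$

Summing over the part of $\mathscr D_m$ in this event proves (22) with $\zeta_m=K\tilde\zeta^0_m$. The Kraft sum is bounded by (16). The last assertion follows from (20), because the minimum there equals one on $\{S\le\alpha<S+R\}$. ∎

The converse part implies $\sum_m\max_c\zeta_m(c)\le KN$. Call a message *light* if $\max_c\zeta_m(c)\le n^2N/M$. By Markov's inequality, all but a fraction at most $1/n$ of the messages are light.

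### B. Proof of Theorem 2.2

*Part 1, converse.* Take an optimal code and let $\Lambda=\{\max_me_m\le\epsilon\}$. Apply (22) to a light message with $\alpha=a_n(P_m,\theta)+K\log n$. By Lemma II.2, the probability in (22) is at least $\epsilon+1/n$. Therefore

$$a_n(P_m,\theta)\ge\log M^*-K\log n\qquad\text{for all }\theta\in\Lambda.\tag{25}$$

Since $\mu(\Lambda)\ge1-\gamma$, this is the upper bound in (8).

*Part 1, direct.* This is the usual packing argument [11]. Draw $2M$ independent uniform codewords of a type $P$ that attains the maximum in (8). Decode to the unique message with $nI(\hat J_{\mathbf x_m\mathbf y})\ge r$, where $r=\log M+K_1\log n$.

For a joint type $J$ with input marginal $P$, consider the outputs with $\hat J_{\mathbf x_m\mathbf y}=J$. Let $G_m(J)$ be the fraction of them for which another message passes the test. Lemma I.1(ii) gives $\mathbb E\sum_JG_m(J)\le1/(2n)$ for large $K_1$. Thus some realization has $M$ messages with $\sum_JG_m(J)\le1/n$.

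Under every DMC, the output is uniform given its joint type with the input. By (18), these messages have $e_m(\theta)\le\Pr\{S<r\}+1/n$ for all $\theta$. By Lemma II.2, this is at most $\epsilon$ whenever $a_n(P,\theta)\ge r+K\log n$. Together with $M^*\ge1$, this proves (8).

*Part 2, converse.* Choose $w<C/4$ below all transition probabilities, and put $\kappa\doteq\inf_{\mu(\Lambda)\ge1-\gamma}\kappa_n(\Lambda)>0$. Take an optimal code and $\Lambda$ as above. Since $\log M^*=nC+O(\sqrt n)$, (25) shows that $(P_m,W_\theta)$ is regular for light $m$ and $\theta\in\Lambda$.

For $\alpha=a_n(P_m,\theta)+K_1$ with $K_1$ large, $\Phi(z)-K\omega(z)\ge\epsilon+n^{-1/2}$. Hence (22) gives $\zeta_{P_m,\Lambda}\le K\sqrt n\,\zeta_m$. Taking for $\lambda$ the empirical PD of the types of the light messages yields

$$\kappa\le\kappa_n(\Lambda)\le K\sqrt n/M^*.\tag{26}$$

*Part 2, direct.* Choose $\Lambda$ with $\mu(\Lambda)\ge1-\gamma$ and $\lambda$ such that the Kraft sum in (7) is at most $2\kappa$. Delete the types with $\lambda(P)<1/(2N)$ and renormalize, which at most doubles the Kraft sum. By (26), the remaining types satisfy $a_n(P,\theta)\ge-\log(4N\kappa)\ge3wn$ on $\Lambda$. All the pairs involved are therefore regular.

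Apply the direct part of Lemma 3.1 with $\alpha=a_n-K_1$. For large $K_1$, the right-hand side of (21) is at most $\epsilon$. Hence $M^*\ge\lfloor\sqrt n/(4e^{K_1}\kappa)\rfloor$, which proves (9). ∎

### C. Proof of Theorem 2.3

We treat both criteria together. For (12), put $\varphi(e)=\mathbb 1_{\{e>\epsilon\}}$ and $\beta=\Phi^{-1}(\epsilon)\mathbb E_\nu\sqrt{V(P^*,W_\sigma)}$. For (13), put $\varphi(e)=e$ and $\beta=0$. The claimed value is $\tau^*+\frac12\log n+O(1)$, where

$$\tau^*\doteq\max_{P^*\in\mathscr P^*}\{nC+\sqrt n\beta-H_n(P^*)\}.$$

Fix $P^*$. For small $t_0\le C/2$, the flow of $\nabla I^*/\|\nabla I^*\|^2$ gives coordinates $(\sigma,t)\in\Sigma\times(-t_0,t_0)$ on a relatively compact *tube*, in which $I^*=C+t$. By compactness, $t_0$ can be chosen so that every other point of $\operatorname{supp}f$ lies in

$$\Theta_-\doteq\{I^*\le C-t_0\}\cap\operatorname{supp}f\qquad\text{or}\qquad\Theta_+\doteq\{I^*\ge C+t_0\}\cap\operatorname{supp}f.$$

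On the tube, $d\mu=g(\sigma,t)\,d\sigma\,dt$. The function $g$ is bounded and uniformly Lipschitz in $t$, and $g(\sigma,0)\,d\sigma=\rho\,d\nu$.

From now on, we consider only states in the tube or in $\operatorname{supp}f$. Choose $w<C/4$ below all their transition probabilities. Choose $\delta_1>0$ so small that $\|P-P^*\|\le\delta_1$ has three consequences:

- $P^*$ is the maximizer nearest to $P$;
- $|I(P,W_\theta)-I^*(\theta)|\le t_0/4$ for all these states;
- $\frac12\le\partial_tI(P,W_\theta)\le2$ on the tube.

For such $P$, the pair $(P,W_\theta)$ is regular on the tube and on $\Theta_+$. The next lemma is proved in Appendix III, together with (14).

*Lemma 3.2:* Let $\|P-P^*\|\le\delta_1$ and $u\doteq1+\sqrt n\|P-P^*\|$. Let $\ell:\Sigma\to[-\sqrt n,\sqrt n]$ be measurable. Let $\alpha$ and $\bar e$ be measurable real functions on the tube such that, with $z=z(P,W_\theta,\alpha(\theta))$,

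$$|\alpha-nq(P)-\sqrt n\beta-\ell(\sigma)|\le K_0(u+\sqrt n|t|),\qquad|\bar e-\Phi(z)|\le K_0\big[\omega(z)+\omega(\sqrt n\,t)+1/n\big].$$

Then, with $K$ independent of $P$, $\ell$, $\alpha$ and $\bar e$,

$$\Big|\mu(\Theta_-)+\int_{\rm tube}\varphi(\bar e)\,d\mu-\gamma-\frac\rho n\,\mathbb E_\nu\ell\Big|\le\frac{Ku}n.\tag{27}$$

Write $c_\sigma=(j_\sigma,b_\sigma)\doteq c(P^*\circ W_\sigma)$. Let $p(j,b)\doteq\nu\{j_\sigma=j\mid b_\sigma=b\}$, taken to be zero if $\nu\{b_\sigma=b\}=0$. Then $H_n=-\mathbb E_\nu\log p(c_\sigma)\le\log N$.

*Direct part.* Let $P^*$ attain $\tau^*$, and let $P$ be its rounding. The two PDs have the same support. Also $nq(P)=nC+O(1)$, because $I(\cdot,W_\theta)$ is uniformly Lipschitz. For a constant $B$ to be chosen, put

$$\xi\doteq p+1/N,\qquad\tau\doteq nq(P)+\sqrt n\beta-H_n-B.$$

Note that $\|\xi\|_\star\le2$. The nonzero entries of $P^*\circ W_\sigma$ are bounded below, so $\Delta(c(P\circ W_\theta),c_\sigma)\le K_1(1+\sqrt n|t|)$ on the tube, for some $K_1$. Use the thresholds

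$$\alpha=\tau-\log\xi(c_\sigma)+K_1\sqrt n|t|\ \text{ on the tube},\qquad\alpha=\tau+\log N\ \text{ on }\Theta_+.$$

They give $\zeta_P\le Ke^{-\tau}\tilde\xi$, and hence $\|\zeta_P\|_\star\le Ke^{-\tau}$. Lemma 3.1 provides a code of type $P$ with $\log M\ge\tau+\frac12\log n-K$.

Let $\bar e$ be the right-hand side of (21). On $\Theta_+$ we have $z\le-\sqrt n/K$, so $\bar e\le2/n$. On the tube, apply Lemma 3.2 with $\ell=-\log\xi(c_\sigma)-H_n-B$, whose mean is at most $-B$. We obtain

$$\int\varphi(\max_me_m)\,d\mu\le\gamma+(K-\rho B)/n,$$

with $K$ independent of $B$. A large $B$ proves the lower bounds in (12) and (13).

*Converse part.* Put $L_m\doteq\int\varphi(e_m)\,d\mu$. Under either criterion, the average of the $L_m$ is at most $\gamma$. Suppose that the code has at least $M\doteq\lceil\sqrt n\,e^{\tau^*+B}\rceil$ messages, and keep the $M$ messages with smallest $L_m$. We derive a contradiction for a large constant $B$ and all large $n$. The constants $K$ below do not depend on $B$.

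Apply (22) to this subcode with $\alpha=\log(M/(n^3N))=nC+O(\sqrt n)$. Chebyshev's inequality for $S$ and the bound (35) for $R$ show that, for light $m$ and fixed $\delta>0$,

$$I(P_m,W_\theta)\le C-\delta\quad\Longrightarrow\quad\varphi(e_m(\theta))\ge1-K_\delta/n.\tag{28}$$

First consider the light messages with $\|P_m-P^*\|<\delta_0$ for a given $P^*$, where $\delta_0\le\delta_1$ is fixed below. Let $\Pi$ act on $(j,b)$ by setting to zero the rows of $j$ outside the support of $P^*$. Define

$$\xi_m(c)\doteq\frac1N+M\sum_{c'}e^{-\Delta(c,\Pi c')}\zeta_m(c').$$

As in (16), $\|\sum_m\xi_m\|_\star\le KM$. Lightness gives $|\log\xi_m|\le K\log n$. The output probabilities and the nonzero entries of $P^*\circ W_\sigma$ are bounded below. With $u=1+\sqrt n\|P_m-P^*\|$, we therefore have $\Delta(c_\sigma,\Pi c(P_m\circ W_\theta))\le K_1(u+\sqrt n|t|)$ on the tube. Thus

$$\zeta_m(c(P_m\circ W_\theta))\le M^{-1}e^{K_1(u+\sqrt n|t|)}\,\xi_m(c_\sigma).\tag{29}$$

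Now set

$$\ell_0(\sigma)\doteq\log\frac M{\sqrt n\,\xi_m(c_\sigma)}-nq(P_m)-\sqrt n\beta,\qquad\ell\doteq\min\{\ell_0,\sqrt n\},$$

$$\alpha\doteq nq(P_m)+\sqrt n\beta+\ell(\sigma)-(K_1+1)(u+\sqrt n|t|).$$

By (A2) and the choice of $M$,

$$\ell_0(\sigma)\ge B-H_n-\log\xi_m(c_\sigma)+\eta(u-1)^2\ge-K\log n.\tag{30}$$

By (29), the subtracted term in (22) is at most $n^{-1/2}e^{-\sqrt n|t|}\le\omega(\sqrt n\,t)$. Hence $e_m\ge\bar e\doteq\Phi(z)-K\omega(z)-\omega(\sqrt n\,t)$ on the tube. Lemma 3.2, together with (28) on $\Theta_-$ for $\delta=t_0/2$, gives

$$n(L_m-\gamma)\ge\rho\,\mathbb E_\nu\ell-Ku,$$

where $K$ does not depend on $\delta_0$.

The function $\ell_0$ varies by at most $K\log n$ over $\Sigma$. Thus either $\ell\ge\sqrt n/2$ everywhere or $\ell=\ell_0$ everywhere. In the first case $n(L_m-\gamma)\ge\rho\sqrt n/4$, once $\delta_0$ is fixed small enough. In the second case we use (30), the inequality $\log v\le v$, and the fact that $\rho\eta(u-1)^2-Ku$ is bounded below. With $\rho_0\doteq\min_{P^*}\rho$, both cases give

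$$n(L_m-\gamma)\ge\rho_0B-K-KU_m,\qquad U_m\doteq\mathbb E_\nu\frac{\xi_m(c_\sigma)}{p(c_\sigma)}.\tag{31}$$

Since $U_m\le\sum_b\nu\{b_\sigma=b\}\sum_j\xi_m(j,b)$ and $\mathscr P^*$ is finite, $\sum_mU_m\le KM$.

Next consider the light messages with $\operatorname{dist}(P_m,\mathscr P^*)\ge\delta_0$, and put $\delta=\eta\delta_0^2/2$. Every $P\in\mathscr P_\Gamma$ at such a distance has $q(P)<C-\delta$, and hence $\mu\{I(P,W_\theta)<C-\delta\}>\gamma$. By Fatou's lemma, this probability is lower semicontinuous in $P$. By compactness, it exceeds $\gamma$ by a fixed positive amount. Thus (28) shows that (31) holds for these messages too, with $U_m=0$.

The messages that are not light have $L_m\ge0$ and form a fraction at most $1/n$. Averaging gives $M^{-1}\sum_mL_m\ge\gamma+(\rho_0B-K)/n$, which exceeds $\gamma$ for large $B$. ∎

## IV. APPLICATION EXAMPLES

### A. Estimation Errors in Every Entry of the Channel

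Let $|\mathscr X|\ge2$, $0<\gamma<1$ and $\Gamma=\infty$. Assume that the estimate $\hat W$ has positive entries and linearly independent rows, and that its capacity-achieving input $\hat P$ has full support. The true channel is $\hat W+\delta\Xi$. The error $\Xi$ has a smooth density on the space of matrices with zero row sums, and this density is positive exactly on a bounded open ball.

*Corollary 4.1:* For every sufficiently small fixed $\delta>0$, the expansion (3) holds with $k=(|\mathscr X|-1)(|\mathscr Y|-1)-1$, and

$$\log\bar M(n,\gamma)=nC+\Big(1-\frac{(|\mathscr X|-1)(|\mathscr Y|-1)}2\Big)\log n+O(1).\tag{32}$$

*Proof:* Condition (A1) is clear. At a positive channel $W$, the direction $W(y|x)-PW(y)$ preserves $PW$. The derivative of $I(P,\cdot)$ in this direction is

$$\sum_{x,y}P(x)\big(W(y|x)-PW(y)\big)\log\frac{W(y|x)}{PW(y)}\ge I(P,W).\tag{33}$$

Let $P$ range over a small closed ball about $\hat P$ in the simplex. The function $[I(P,\hat W+\delta\Xi)-I(P,\hat W)]/\delta$ extends smoothly to $\delta=0$. There it is a nonzero linear form in $\Xi$, by (33). For small $\delta$, it therefore has no critical point on the support of $\Xi$. Using it as a local coordinate shows that its distribution function is smooth, jointly in $P$, $\delta$ and the argument. Its density is positive wherever the distribution function lies in $(0,1)$, since the corresponding level set meets the open ball.

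By the implicit function theorem, $q(P)=I(P,\hat W)+\delta\,r(P,\delta)$ with $r$ smooth. The Hessian of $I(\cdot,\hat W)$ is the form $-\sum_y(v\hat W)(y)^2/P\hat W(y)$, which is negative definite. So $q$ is strongly concave on the ball about $\hat P$ for small $\delta$. Moreover, $|q-I(\cdot,\hat W)|\le K\delta$ on the whole simplex. This proves (A2) with a single maximizer of full support. The absence of critical points and the positivity of the density give (A3).

Finally, $k_1=\dim\Sigma=|\mathscr X|(|\mathscr Y|-1)-1$. By (33), the kernel of $W\mapsto P^*W$ contains a direction transverse to $\Sigma$. Hence this map keeps its full rank $k_2=|\mathscr Y|-1$ on $\Sigma$. ∎

The coefficient of $\log n$ is thus $\frac12$ for a $2\times2$ channel, $-1$ for a $3\times3$ channel and $-\frac72$ for a $4\times4$ channel. With a perfect estimate it is $\frac12$ in all three cases.

### B. Additive Noise of Unknown Distribution

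Let $\mathscr X=\mathscr Y=\mathbb Z_L$, $W_\theta(y|x)=\theta(y-x)$, $0<\gamma<1$ and $\Gamma=\infty$. Let $\Theta$ be the set of positive noise PDs with $\theta(0)>\frac12$. Assume (A1), with $\{f>0\}$ connected. If $P^*$ is uniform, then

$$I(P,W_\theta)=\log L-H(\theta)-D(PW_\theta\|P^*),\qquad\|PW_\theta-P^*\|_1\ge(2\theta(0)-1)\|P-P^*\|_1.$$

Pinsker's inequality gives (A2). The entropy has no critical point on $\Theta$, and by connectedness $I^*$ takes the value $C$ on $\{f>0\}$. This gives (A3).

Here $k_1=L-2$ and $k_2=0$, so the logarithmic term is $\frac{3-L}2\log n$ under both criteria. It mirrors the term $\frac{L-3}2\log n$ for universal compression of the noise [15].

### C. Finite Compound Channels

Let $\gamma=0$ and $C>0$, and let $\Theta$ be finite with all states of positive probability. Assume that each $W_\theta$ has positive entries and linearly independent rows. Each $I(\cdot,W_\theta)$ is then strongly concave, so the maximizer $P^*$ is unique. Following Polyanskiy [8], put

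$$\beta\doteq\max_v\ \min_{\theta:\,I(P^*,W_\theta)=C}\Big\{\langle\nabla_PI(P^*,W_\theta),v\rangle+\Phi^{-1}(\epsilon)\sqrt{V(P^*,W_\theta)}\Big\},$$

where $v$ ranges over the feasible directions of $\mathscr P_\Gamma$ at $P^*$. This linear program is bounded because $P^*$ is optimal, so its maximum is attained.

*Corollary 4.2:* $\log M^*(n,\epsilon,0)=nC+\sqrt n\beta+\frac12\log n+O(1)$.

*Proof:* Put $A\doteq nC+\sqrt n\beta$ and $F(P)\doteq\min_\theta a_n(P,\theta)$. Rounding $P^*+v/\sqrt n$, for an optimal $v$, gives a type with $F\ge A-K$. Hence $\kappa_n(\Theta)\le Ke^{-A}$.

Conversely, let $P=P^*+v/\sqrt n$ be any point of $\mathscr P_\Gamma$. Moving from $P^*$ to $P$ changes $\sqrt{nV}$ by at most $K\|v\|$. Strong concavity then gives $F(P)\le A+K-\|v\|^2/K$. Partition the inputs into cubes of side $n^{-1/2}$. Within one cube, $[PW_\theta]$ takes at most $K$ values. The optimal $\lambda$ in (7) thus satisfies $\sum_{P\in\text{cube}}\lambda(P)e^{-F(P)}\le K\kappa_n(\Theta)$. Summing the resulting bounds on $\lambda(\text{cube})$ gives $1\le K\kappa_n(\Theta)e^A$. Now apply (9). ∎

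## V. SUMMARY AND DISCUSSION

The remainder $o(n)$ in the EIO coding theorem has been reduced to $O(\log n)$ for all families of DMCs. It has been reduced to $O(1)$ for uniformly positive families with positive capacity. For smooth accuracy statistics, the $\sqrt n$ term is governed by the mean of $\sqrt V$ over the critical states. The logarithmic loss is the entropy of what the output PD leaves undetermined about those states. Averaging the error probability over the state removes the $\sqrt n$ term and leaves the form of the logarithmic loss unchanged.

The bounded-remainder results do not cover channels with zero entries. Continuous alphabets, and encoders that also use past time-varying estimates, are not treated here.

## APPENDIX I
## TYPES AND CELLS

*Lemma I.1:* Let $\mathbf X$ be uniform on a type class in $\mathscr X^n$, and let $r\in\mathbb R$.

(i) For every $b$, $\ \sum_{\mathbf y:[\hat Q_{\mathbf y}]=b}e^{-nH(\hat Q_{\mathbf y})}\le K$.

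(ii) For every fixed sequence $\mathbf y$ over $\mathscr Y$ or $\mathscr X$, $\ \Pr\{nI(\hat J_{\mathbf{Xy}})\ge r\}\le n^Ke^{-r}$.

(iii) There is $\delta>0$, depending only on $w$ and the alphabets, with the following property. Let $\mathscr G$ be the set of joint PDs within distance $\delta$ of $P\circ W$ for some regular pair. For all $\mathbf y$ and all cells $c$,

$$\Pr\{\hat J_{\mathbf{Xy}}\in\mathscr G,\ c(\hat J_{\mathbf{Xy}})=c,\ nI(\hat J_{\mathbf{Xy}})\ge r\}\le Kn^{-1/2}e^{-r}.$$

*Proof:* For a count vector $\mathbf k=(k_y)$ with total $l$, let $\pi(\mathbf k)\doteq\frac{l!}{\prod_yk_y!}\prod_y(k_y/l)^{k_y}$, with $\pi(\mathbf 0)=1$. By Stirling's formula, $\pi(\mathbf k)$ is within constant factors of $\sqrt{1+l}\prod_y(1+k_y)^{-1/2}$.

Fix $l$ and all the integers $b_y=\lfloor\sqrt{k_y}\rfloor$. Each $k_y$ has $2b_y+1$ possible values. A coordinate with largest $b_y$ is determined by the others, and $\sqrt{1+l}\le K(1+\max_yb_y)$. So the sum of $\pi(\mathbf k)$ over these vectors is at most $K$. The case $l=n$ is (i).

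For a joint type $J$ with the correct marginals and with count rows $\mathbf k_x$, counting gives

$$\Pr\{\hat J_{\mathbf{Xy}}=J\}=e^{-nI(J)}\,\frac{\prod_x\pi(\mathbf k_x)}{\pi(n\hat Q_{\mathbf y})}.\tag{34}$$

The numerator is at most one and the denominator is at least $n^{-(|\mathscr Y|-1)/2}/K$. Summing over types proves (ii); the same argument applies to sequences over $\mathscr X$.

For (iii), a regular pair has two distinct rows in the support of $P$, and hence a cross ratio larger than one. By compactness, there are $\delta,\delta'>0$ with the following property. Each regular pair admits letters $x_0,x_1,y_0,y_1$ such that, for every $J$ within $2\delta$ of $P\circ W$, all entries of rows $x_0$ and $x_1$ are at least $\delta'$ and

$$\log\frac{J(x_0,y_0)J(x_1,y_1)}{J(x_0,y_1)J(x_1,y_0)}\ge\delta'.$$

The PDs in one cell form a set of diameter at most $K/\sqrt n$. If this set meets $\mathscr G$, it therefore lies in one such ball. In (34) we then have $\pi(\mathbf k_{x_0})/\pi(n\hat Q_{\mathbf y})\le K$ and $\pi(\mathbf k_{x_1})\le Kn^{-(|\mathscr Y|-1)/2}$.

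Fix the rows other than $x_0$ and $x_1$. Fix also the entries of row $x_1$ outside $\{y_0,y_1\}$, for which the cell allows at most $Kn^{(|\mathscr Y|-2)/2}$ choices. Since both marginals are fixed, the remaining types lie on a line. One step along it adds a count at $(x_0,y_0)$ and $(x_1,y_1)$, and removes one at $(x_0,y_1)$ and $(x_1,y_0)$.

The derivative of $nI$ along this line is the displayed logarithm, so each step increases $nI$ by at least $\delta'$. The sum of $e^{-nI}\mathbb 1_{\{nI\ge r\}}$ along the line is thus at most $Ke^{-r}$. Summing over the choices in row $x_1$ gives the factor $n^{-1/2}$. Each remaining row contributes a factor of at most $K$, by the bound used for (i). ∎

## APPENDIX II
## AUXILIARY RESULTS

We use two published inequalities. The first is the nonuniform Berry–Esseen bound of Bikelis [19]. For independent centered variables $Z_i$ with $\varsigma^2=\sum_i\mathbb EZ_i^2>0$, and an absolute constant $A_0$,

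$$\Big|\Pr\Big\{\sum_iZ_i\le\varsigma z\Big\}-\Phi(z)\Big|\le\frac{A_0\sum_i\mathbb E|Z_i|^3}{\varsigma^3(1+|z|)^3}\qquad\text{for all }z.$$

The second is due to Agrawal [20]. If $\hat Q$ is the type of $l$ independent samples from a PD $Q$ on $\mathscr Y$, then $\mathbb Ee^{\,vlD(\hat Q\|Q)}\le(1-v)^{-(|\mathscr Y|-1)}$ for $0\le v<1$. Applying this to each input letter gives, for all $P$ and $W$,

$$\mathbb Ee^{R/2}\le2^{|\mathscr X||\mathscr Y|}.\tag{35}$$

*Lemma II.1:* The bounds (20) hold uniformly over regular pairs and $\alpha\in\mathbb R$.

*Proof:* The summands of $S$ are bounded by $\log(1/w)$ in absolute value, and $V\ge1/K$. The first bound is therefore a case of Bikelis' inequality.

For the second, Pinsker's inequality gives $|S-nI(P,W)|\le K\sqrt{nR}$. Hence

$$1+z^2\le K(1+R+|S-\alpha|^2)\le Ke^{R/8+|S-\alpha|/16}.$$

Since $\min\{1,e^v\}\le e^{v/8}$, it suffices to prove $\mathbb Ee^{R/4-|S-\alpha|/16}\le K/\sqrt n$.

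Split the positions into two groups, dividing the occurrences of each input letter as evenly as possible. Let $S_i$ be the part of $S$ from group $i$. Let $R_i$ be defined as $R$ is, using only that group and its own input type. Then $S=S_1+S_2$, and $R\le R_1+R_2$ by convexity.

Each $S_i$ has variance at least $nV/3$. By the Berry–Esseen bound, it falls in any unit interval with probability at most $K/\sqrt n$. Thus $\sup_r\mathbb Ee^{-|S_i-r|/16}\le K/\sqrt n$. Now use $e^{R/4}\le e^{R_1/2}+e^{R_2/2}$. In the term containing $R_1$, condition on the first group, average over $S_2$, and apply (35). The other term is symmetric. ∎

*Lemma II.2:* For every type $P$ and every channel $W_\theta$, with $a_n=a_n(P,\theta)$,

$$\Pr\{S<a_n-K\log n\}\le\epsilon-1/n,\qquad\Pr\{S+R\le a_n+K\log n\}\ge\epsilon+1/n.$$

Here $K$ and the required size of $n$ depend only on $\epsilon$ and the alphabets.

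*Proof:* By (35), $\Pr\{R>3\log n\}\le1/n$. It therefore suffices to prove both bounds for $S$ alone, with margin $2/n$. Put $\varsigma^2=nV\le Kn$, and let $Z_i$ be the centered summands of $S$.

Every letter that occurs has $P(x)\ge1/n$. So each summand lies between $\log W_\theta(y|x)$ and $\log n$, and its mean lies in $[0,\log n]$. Outputs with $W_\theta(y|x)\ge n^{-2}$ give $|Z_i|\le3\log n$. The other outputs contribute at most $K/n$ to $\mathbb E|Z_i|^3$. Hence $\sum_i\mathbb E|Z_i|^3\le3\varsigma^2\log n+K$.

Choose $K_1\ge1$ with $K_1\Phi'(z)\ge4A_0+1$ whenever $|z-\Phi^{-1}(\epsilon)|\le1$. If $\varsigma\ge K_1\log n$, the Berry–Esseen error is at most $4A_0(\log n)/\varsigma$. Moving the threshold from $a_n$ by $\pm K_1\log n$ then leaves a margin of at least $(\log n)/\varsigma\ge2/n$. If $\varsigma<K_1\log n$, Chebyshev's inequality gives $\Pr\{|S-a_n|>K\log n\}\le\frac12\min\{\epsilon,1-\epsilon\}$ for large $K$, which also suffices. ∎

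## APPENDIX III
## EVALUATION OF THE OUTAGE INTEGRAL AND OF THE ENTROPY

*Proof of Lemma 3.2:* Put $v(\theta)\doteq I(P,W_\theta)-q(P)$. A uniform perturbation of a function changes its quantile by no more than the size of the perturbation. Hence

$$|v-(I^*-C)|\le\min\{t_0/2,\ K\|P-P^*\|\}.$$

So $v<0$ on $\Theta_-$ and $v>0$ on $\Theta_+$. On each flow line, $v$ has a unique zero $t_\sigma$, and $|t_\sigma|\le\min\{t_0/2,Ku/\sqrt n\}$. The set $\{v=0\}$ is $\mu$-null, so $\mu\{v<0\}=\gamma$. Substituting $t=t_\sigma+r/\sqrt n$ gives

$$\mu(\Theta_-)+\int_{\rm tube}\varphi(\bar e)\,d\mu-\gamma=\frac1{\sqrt n}\int_\Sigma\int\big[\varphi(\bar e)-\mathbb 1_{\{r<0\}}\big]\,g(\sigma,t)\,dr\,d\sigma.\tag{36}$$

The range of $r$ has length $2t_0\sqrt n$ and contains $\{|r|<t_0\sqrt n/2\}$.

Put $V_\sigma\doteq V(P^*,W_\sigma)$, $r_0\doteq\beta+\ell(\sigma)/\sqrt n$ and $z_0\doteq(r_0-r)/\sqrt{V_\sigma}$. Note that $r_0$ is bounded. Since $\partial_tv=1+O(\|P-P^*\|)$, the hypothesis on $\alpha$ and the smoothness of $V$ give

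$$\frac{\alpha-nI(P,W_\theta)}{\sqrt n}=r_0-r+O\Big(\frac{u(1+|r|)}{\sqrt n}\Big),\qquad\sqrt{V(P,W_\theta)}=\sqrt{V_\sigma}+O\Big(\frac{u+|r|}{\sqrt n}\Big).$$

Consequently $|z-z_0|\le Ku(1+r^2)/\sqrt n$.

The first expression also equals $-\sqrt n\,v+O(1)$, and $\sqrt n\,v/r\in[\frac12,2]$. Thus, once $|r|$ exceeds a constant, both $z$ and $z_0$ have the sign of $-r$ and modulus at least $|r|/K$. It follows that $\omega(z)\le K\omega(r)$ and $|\Phi(z)-\Phi(z_0)|\le Ke^{-r^2/K}|z-z_0|$. Therefore

$$|\bar e-\Phi(z_0)|\le K\big[u\,\omega(r)+\omega(\sqrt n\,t)+1/n\big].\tag{37}$$

Both the supremum of the right-hand side and its integral over the range of $r$ are $O(u/\sqrt n)$. Also $g(\sigma,t)=g(\sigma,0)+O((u+|r|)/\sqrt n)$.

Suppose first that $\varphi(e)=e$. The formula for the mean of a Gaussian variable gives $\int_{\mathbb R}[\Phi(z_0)-\mathbb 1_{\{r<0\}}]\,dr=r_0$, and the integrand has Gaussian tails. By (37), the inner integral in (36) equals $g(\sigma,0)\,r_0+O(u/\sqrt n)$.

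Suppose next that $\varphi(e)=\mathbb 1_{\{e>\epsilon\}}$. The bound $|z|\ge|r|/K$, with the sign found above, and $\bar e=\Phi(z)+O(n^{-1/2})$ show that the integrand vanishes outside a fixed bounded interval. On a bounded interval, $\Phi(z_0)$ decreases in $r$ with slope bounded away from zero. It crosses $\epsilon$ at $r_1\doteq r_0-\sqrt{V_\sigma}\,\Phi^{-1}(\epsilon)$. By (37), $\varphi(\bar e)=\mathbb 1_{\{r<r_1\}}$ outside an interval of length $O(u/\sqrt n)$. The inner integral thus equals $g(\sigma,0)\,r_1+O(u/\sqrt n)$.

Finally, integrate over $\Sigma$, which has finite area, using $g(\sigma,0)\,d\sigma=\rho\,d\nu$. By the choice of $\beta$, the $\nu$-mean of $r_0$ in the first case, and of $r_1$ in the second, is $\mathbb E_\nu\ell/\sqrt n$. This proves (27). ∎

*Proof of (14):* Let $F$ be a smooth map of constant rank $l$ from $\Sigma$ to a Euclidean space. By the rank theorem, $\operatorname{supp}\nu$ is covered by finitely many bounded charts in which $F$ is a projection onto $l$ coordinates, up to bi-Lipschitz changes of variables. Hence $F(\operatorname{supp}\nu)$ meets at most $Kn^{l/2}$ grid cubes of side $n^{-1/2}$. Since $\nu$ has a bounded density, each cube has probability at most $Kn^{-l/2}$.

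The entropy of the quantized value of $F$ is therefore $\frac l2\log n+O(1)$. Apply this to $F=(\sqrt{P^*\circ W_\sigma},\sqrt{P^*W_\sigma})$, of rank $k_1$, and to $F=\sqrt{P^*W_\sigma}$, of rank $k_2$, and subtract. ∎
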